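\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,mathtools,enumitem,tikz-cd}
\usepackage[letterpaper,margin=1.05in]{geometry}
\usepackage{hyperref}
\newcommand{\Q}{\mathbb Q}
\newcommand{\TC}{\operatorname{TC}}
\newcommand{\MTC}{\operatorname{MTC}}
\newcommand{\secat}{\operatorname{secat}}
\newcommand{\relcat}{\operatorname{relcat}}
\newcommand{\msecat}{\operatorname{Msecat}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Dcat}{\mathcal D}
\newcommand{\Lt}{\otimes^{\mathbf L}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Derivations and module topological complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

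\begin{document}
\begin{abstract}
Parent has shown that $\MTC(X)=\TC_0(X)=\TC_0^M(X)$ when $X$ is simply
connected with rational Poincar\'e duality, and that
$\relcat(f_\Q)\le\msecat(f_\Q)+1$ when $f$ is rationally retractive. We
give short proofs of both theorems under the same hypotheses. The main
step turns a module retraction $r$ that respects the kernel ideal into
an algebra retraction. We show that $\id-r$ is homotopic to a
derivation, and divide by the ideal generated by its image. The argument
takes place in the ordinary minimal model and Sullivan's cylinder. It
needs no special resolutions, perturbation theory, higher homotopies or
strict Poincar\'e duality models. Hess's theorem on rational category is
a special case.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{When a linear splitting is enough}

When does a linear splitting of an inclusion of algebras guarantee a
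multiplicative one? For the Sullivan model of an arbitrary fibration it
does not \cite{Stanley}. For the Ganea fibrations of a space it does.
This is the theorem of Hess \cite{Hess}, which reduces rational
Lusternik--Schnirelmann category to a question about modules.

The same question arises for Farber's topological complexity
\cite{Farber}. Its rational version $\TC_0(X)$ is bounded below by the
module invariant $\MTC(X)$ of \cite{FGKV}, and above by the rational
version $\TC_0^M(X)$ of the monoidal invariant of \cite{IS}. Parent
\cite{Parent} recently proved that the three agree under Poincar\'e
duality and never differ by more than one. Our purpose is to simplify
the proof.

\subsection{The two theorems}

All spaces under study are simply connected, have the homotopy type of CW
complexes, and have finite-dimensional rational cohomology in each
degree. A map $f$ is called \emph{rationally retractive} when its
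rationalization $f_\Q$ has a left homotopy inverse. We prove the two main
results of \cite{Parent}, which are Theorems~1.1 and~1.3 there.

\begin{theorem}[Parent]\label{thm:pd}
If $H^*(X;\Q)$ satisfies Poincar\'e duality, then
\[
 \MTC(X)=\TC_0(X)=\TC_0^M(X).
\]
\end{theorem}

\begin{theorem}[Parent]\label{thm:general}
Every rationally retractive map $f\colon X\to Y$ satisfies
\[
 \msecat(f_\Q)\le\secat(f_\Q)\le\relcat(f_\Q)\le\msecat(f_\Q)+1.
\]
In particular, if one of these invariants is finite, so are the others.
If the first is zero, so are the others.
\end{theorem}

\subsection{A derivation and its zeros}

Let $\varphi\colon R\to A$ be a split Sullivan model of $f$, with kernel
$I$, and let $R\to E$ be the minimal relative Sullivan model of
$R\to R/I^m$. As in \cite{Parent}, there are two steps. The first finds a
module retraction $r\colon E\to R$ that commutes with the maps to $A$.
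The second, which is the long one in \cite{Parent}, replaces $r$ by an
algebra retraction.

For the second step we show that $\id-r$ is homotopic to a derivation
$\xi$ of $E$ over $R$. Such a derivation acts as the identity on the
reduced cohomology of the fibre. Its eigenvalues on the generators of the
fibre are then positive integers, so it carries these generators to
another system of generators. It follows that
\[
 R\longrightarrow E/(\xi E)
\]
is an isomorphism of differential algebras, which gives the retraction.

The following picture is only a guide to the construction of $\xi$. A
module retraction is a way of averaging over the fibres of a fibration.
Suppose that each point of a fibre is the centre of a radial vector field
on that fibre. The average of these fields has a single zero, and these
zeros form a section, much as in the construction of the Riemannian
centre of mass \cite{Karcher}. In the algebra, the family of radial
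fields is the map $e\mapsto e\otimes1-1\otimes e$. It becomes a
derivation in any quotient where its values multiply to zero.

\subsection{Earlier work}

To our knowledge, the only previous proofs of the two theorems are those
of \cite{Parent}. We take from that paper the two-step plan, the
obstruction class $[I^m\hookrightarrow I]$, and the idea of making it
vanish by factoring it through a submodule with coefficients in $I$. The
statements of Theorem~\ref{thm:conversion},
Corollary~\ref{cor:criterion}, Lemma~\ref{lem:factor} and
Propositions~\ref{prop:shift} and~\ref{prop:duality} all have
counterparts there. We use none of its results.

The proof in \cite{Parent} builds linear resolutions of the powers of $I$
from representations of symmetric groups, perturbs them, and contracts
Hom complexes with estimates on coefficients. It then assembles a curved
Harrison coalgebra, applies Koszul duality to obtain a filtered Sullivan
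model, and runs Hess's induction on that model. Here all of this is
replaced by Sections~\ref{sec:zeros}--\ref{sec:average}. Our duality step
also avoids derived biduality and the models of Lambrechts and Stanley
\cite{LS}.

The derivation was suggested by Hess's argument
(\cite{Hess}, \cite[Section~29(f)]{FHT}) in the form given in
\cite{Parent}. The integer weights in that argument can be read as the
eigenvalues of an Euler derivation. The cylinder and its automorphism
$e^{ds+sd}$ are classical \cite{Sullivan,Halperin}. We exploit the fact
that derivatives of elements of $I^m$ lie in $I^{m-1}$; Herzog and Huneke
use the same fact to prove that powers of ideals are Golod \cite{HH}. The
use of a linear dual as target under Poincar\'e duality goes back to
\cite{FHL}; see also \cite{CKV}. The translation between topology and
models is quoted from \cite{CV,CGV}, as it is in \cite{Parent}.

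\subsection{Organization}

Section~\ref{sec:models} fixes the models and states the quoted results.
Sections~\ref{sec:criterion} and~\ref{sec:vanishing} deduce both theorems
from two algebraic statements, Proposition~\ref{prop:cylinder} and
Theorem~\ref{thm:conversion}.
Sections~\ref{sec:zeros}--\ref{sec:average} prove these statements.

\section{The invariants and their models}\label{sec:models}

\subsection{Conventions}

The ground field is $\Q$, and our reference for commutative differential
graded algebras (CDGAs) and Sullivan models is \cite{FHT}. Every
differential is written $d$. Superscripts on graded vector spaces denote
degrees, and superscripts on ideals denote powers. Modules are
differential graded, and module morphisms are linear cochain maps of
degree zero. The derived category of $R$-modules is $\Dcat(R)$.

We use the basic properties of semifree modules \cite[Section~6]{FHT}. If
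$L$ is semifree, then $L\otimes_R-$ preserves quasi-isomorphisms, and the
morphisms from $L$ in $\Dcat(R)$ are the homotopy classes of module
morphisms. A quasi-isomorphism between semifree modules is a homotopy
equivalence. We also recall the following standard fact.

\begin{lemma}\label{lem:free}
Let $R$ be a CDGA with $R=\Q\oplus R^{\ge2}$. A module whose underlying
graded module is $R\otimes V$, with $V=V^{\ge0}$, is semifree.
\end{lemma}

\begin{proof}
Let $d_0$ be the differential induced on $V$ modulo $R^{\ge2}\otimes V$.
Write $V=H\oplus U\oplus d_0U$ with $\ker d_0=H\oplus d_0U$. Then
$H\oplus U\oplus dU$ is also a space of free generators. Take $dU$ first,
then $U$, then $H$ in order of degree. This is a semifree filtration,
since $dH^k\subset R^{\ge2}\otimes V$ involves only generators of degree
less than $k$.
\end{proof}

\subsection{The three invariants}

For $f\colon X\to Y$, let $p_n\colon G_n(f)\to Y$ be the join over $Y$ of
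$n+1$ copies of $f$, and let $\iota_n\colon X\to G_n(f)$ be the canonical
map. Each invariant below is the least $n\ge0$ with the stated property,
or $\infty$ if there is none.
\begin{itemize}
\item $\secat(f)$: the map $p_n$ has a homotopy section.
\item $\relcat(f)$: it has a homotopy section $\sigma$ with
 $\sigma f\simeq\iota_n$ \cite{DEH}.
\item $\msecat(f_\Q)$: a relative Sullivan model of $p_n$ has a retraction
 of modules over the model of $Y$ \cite{FGKV}.
\end{itemize}
A section gives an algebra retraction of the model, so
\begin{equation}\label{eq:easy}
 \msecat(f_\Q)\le\secat(f_\Q)\le\relcat(f_\Q).
\end{equation}
For the diagonal of $X$, these numbers are $\MTC(X)$, $\TC_0(X)$ and
$\TC_0^M(X)=\TC^M(X_\Q)$. The first two identifications are definitions.
The third is \cite[Theorem~12]{CGV}: the monoidal topological complexity
of a locally equiconnected space, such as a CW complex, is the relative
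category of its diagonal.

\subsection{The split model and its quotients}

From now on $f$ is rationally retractive. Let $A$ be the minimal model of
$X$, and let $A\to R=A\otimes\Lambda W$ be the minimal relative Sullivan
model of a left homotopy inverse of $f_\Q$. That inverse is onto on
homotopy groups, so its fibre is simply connected. Thus
\begin{equation}\label{eq:W}
 W=W^{\ge2},\qquad dW^k\subset A\otimes\Lambda W^{<k}.
\end{equation}
The map $f$ is modelled by a CDGA retraction $\varphi\colon R\to A$,
called an s-model in \cite{CV}. After replacing each $w$ by
$w-\varphi(w)$, we have
\[
 I:=\ker\varphi=(W).
\]
For the diagonal, with $A=\Lambda V$, we take $R=A\otimes A$ with
$\varphi$ the multiplication, and $W=\{1\otimes v-v\otimes1:v\in V\}$.

For $m\ge2$, put $B=R/I^m$ and choose a minimal relative Sullivan model
of the projection \cite[Section~14]{FHT},
\[
 R\lhook\joinrel\longrightarrow E=R\otimes\Lambda Z
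 \xrightarrow[\simeq]{\ \zeta\ }B.
\]
The projection is bijective in degrees at most three. Together with
minimality, this gives
\begin{equation}\label{eq:Z}
 Z=Z^{\ge2},\qquad dZ^k\subset R\otimes\Lambda Z^{<k}.
\end{equation}
Subtracting elements of $R$ from the generators, we arrange that
$\zeta(Z)=0$. Two differential ideals of $E$ will be used throughout:
\[
 N=\ker\zeta=I^m+(Z),\qquad K=\zeta^{-1}(I/I^m)=I+(Z).
\]
The ideal $N$ is acyclic, and we have $N\subset K$, $E=R+N$ and
$K\cap R=I$.

A module or algebra retraction $r\colon E\to R$ is \emph{compatible} if
$r(K)\subset I$. Equivalently, $\varphi r$ is the composite
$E\to B\to A$.

\subsection{The quoted criteria}

\begin{theorem}[\cite{CV,CGV}]\label{thm:quoted}
With the notation above:
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\msecat(f_\Q)=n<\infty$, then $R\to R/I^{n+1}$ has a left
 inverse in $\Dcat(R)$. Equivalently, the inclusion $I^{n+1}\to R$ is zero
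 in $\Dcat(R)$.
\item If $R\to E$ has a compatible CDGA retraction, then
 $\relcat(f_\Q)\le m-1$.
\end{enumerate}
\end{theorem}

These implications are contained in \cite[Theorems~8(ii) and~11]{CV}.
(Numbers in \cite{CV,CGV} refer to the arXiv versions.) Part~(ii) also
follows directly from \cite[Section~5]{CGV}. That section gives a
relative Sullivan model $R\to\mathcal G$ of $p_{m-1}$ and a morphism
$\mathcal G\to B$ under $R$ whose composite to $A$ models $\iota_{m-1}$.
Lift this morphism through $\zeta$, compose with the retraction, and
apply \cite[Proposition~29]{CGV}.

\begin{lemma}\label{lem:zero}
If $\msecat(f_\Q)=0$, then $\relcat(f_\Q)=0$.
\end{lemma}

\begin{proof}
The map $H(I)\to H(R)$ is zero by Theorem~\ref{thm:quoted}(i). It is also
injective, because $I$ is a direct summand of the complex $R$. Hence
$H(I)=0$, and $f_\Q$ is a homotopy equivalence.
\end{proof}

\section{From the obstruction class to relative category}
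\label{sec:criterion}

We now state the two results proved in the last three sections. In both,
$m\ge2$. The first records all that we need about the cylinder.

\begin{proposition}[The truncated cylinder]\label{prop:cylinder}
There are CDGA morphisms $E\xrightarrow{\gamma}C\xrightarrow{\mu}B$ with
$\mu\gamma=\zeta$, and a differential ideal $J\subset C$, with the
following properties. Here $R$ acts on $C$ through $\gamma$, so that
$IC=\gamma(I)C$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $J^m=0$, $\mu(J)\subset I/I^m$, and the induced map $C/J\to A$ is a
 quasi-isomorphism.
\item $C/J^j$ is a semifree $R$-module for $1\le j\le m$.
\item $\gamma(N)\subset(J+IC)^{m-1}$.
\end{enumerate}
\end{proposition}

\begin{theorem}[From modules to algebras]\label{thm:conversion}
If $R\to E$ has a compatible module retraction, then it has a compatible
CDGA retraction.
\end{theorem}

When $A=\Q$ we have $K=E^{>0}$ and $I=R^{>0}$, so every module retraction
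is compatible. In that case Theorem~\ref{thm:conversion} is Hess's
theorem. In general, compatibility is governed by Parent's class
\[
 o_m=[I^m\hookrightarrow I]\in\Hom_{\Dcat(R)}(I^m,I).
\]

\begin{corollary}\label{cor:criterion}
If $m\ge2$ and $o_m=0$, then $\relcat(f_\Q)\le m-1$.
\end{corollary}

\begin{proof}
Since $o_m=0$, the projection $I\to I/I^m$ has a left inverse in
$\Dcat(R)$. So does the inclusion $I\to K$, because
$\zeta\colon K\to I/I^m$ is a quasi-isomorphism. The connecting morphism
of
\[
 0\longrightarrow I\longrightarrow K\longrightarrow E/R\longrightarrow0
\]
therefore vanishes in $\Dcat(R)$. The module $E/R$ is semifree by
Lemma~\ref{lem:free}. So the sequence has a graded $R$-linear section
$\sigma_0$, and $d\sigma_0-\sigma_0d=d\tau-\tau d$ for a graded
$R$-linear map $\tau\colon E/R\to I$ of degree zero. Then
$\sigma=\sigma_0-\tau$ is a section commuting with $d$.

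Now $r(e)=e-\sigma[e]$ is a module retraction $E\to R$, and
$r(K)\subset K\cap R=I$. Apply Theorems~\ref{thm:conversion}
and~\ref{thm:quoted}(ii).
\end{proof}

\section{Making the obstruction vanish}\label{sec:vanishing}

Fix $m\ge2$ and any semifree resolution $\varepsilon\colon L\to I^{m-1}$.
An $R$-linear homotopy from $L$ to a module $M$ sends $IL$ into $IM$. The
next lemma lets us apply this observation to $o_m$.

\begin{lemma}\label{lem:factor}
In $\Dcat(R)$, the class $o_m$ factors through the restriction
$\varepsilon\colon IL\to I$.
\end{lemma}

\begin{proof}
Put $F=C/J$. By Proposition~\ref{prop:cylinder}, this $R$-algebra is a
semifree resolution of $A$. We have a commutative diagram whose vertical
maps are $x\mapsto1\otimes x$:
\[
\begin{tikzcd}
 I^{m-1}\arrow[d] & L\arrow[l,"\simeq"']\arrow[d]\arrow[r,equal]
   & L\arrow[d]\\
 F\otimes_RI^{m-1} & F\otimes_RL\arrow[l,"\simeq"']\arrow[r,"\simeq"]
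   & A\otimes_RL.
\end{tikzcd}
\]
The bottom corners are $I^{m-1}F$ and $L/IL$. By
Proposition~\ref{prop:cylinder}(c), $\gamma$ induces a module morphism
$N\to I^{m-1}F$, which agrees on $I^m$ with the left vertical map. Since
$N$ is acyclic, the composite $I^m\to I^{m-1}\cong L\to L/IL$ is zero in
$\Dcat(R)$. Hence $I^m\to L$ factors through $IL$. Composing with
$L\to I^{m-1}\subset I$ proves the lemma.
\end{proof}

\subsection{One more power}

\begin{proposition}\label{prop:shift}
If $m\ge2$ and $I^{m-1}\to R$ is zero in $\Dcat(R)$, then $o_m=0$.
\end{proposition}

\begin{proof}
There is an $R$-linear map $h\colon L\to R$ with $\varepsilon=dh+hd$. Its
restriction to $IL$ takes values in $I$, so $\varepsilon\colon IL\to I$
is nullhomotopic. Apply Lemma~\ref{lem:factor}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $n=\msecat(f_\Q)$. If $n$ is finite, Theorem~\ref{thm:quoted}(i) and
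Proposition~\ref{prop:shift} give $o_{n+2}=0$. Then
$\relcat(f_\Q)\le n+1$ by Corollary~\ref{cor:criterion}. The remaining
assertions follow from \eqref{eq:easy} and Lemma~\ref{lem:zero}.
\end{proof}

\subsection{The same power under duality}

\begin{proposition}\label{prop:duality}
Suppose that $\varphi$ is the multiplication $R=A\otimes A\to A$ and that
$H(A)$ satisfies Poincar\'e duality. If $m\ge2$ and $I^m\to R$ is zero in
$\Dcat(R)$, then $o_m=0$.
\end{proposition}

\begin{proof}
\emph{1. A new target.}
Let $\ell$ be the top degree of $H(A)$. Divide $A$ by $A^{>\ell}$ and by a
complement of the cocycles in $A^\ell$. This gives a quasi-isomorphism
$A\to A'$ onto a finite-dimensional CDGA. Let
$\omega=\Hom_\Q(A',\Q)[-\ell]$, where the shift raises degrees by $\ell$.
A fundamental class is a cocycle of degree zero in $\omega$. By
Poincar\'e duality, the $A'$-module morphism $A'\to\omega$ that it defines
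is a quasi-isomorphism. Put
\[
 S=A'\otimes A',\qquad U=A'\otimes\omega.
\]
The composite $u\colon R\to S\to U$ is a quasi-isomorphism of
$R$-modules. The induced map from $R/I=A$ to
$U/IU=A'\otimes_A\omega=\omega$ is the quasi-isomorphism
$A\to A'\to\omega$. Hence $u\colon I\to IU$ is a quasi-isomorphism too.

\emph{2. Derived morphisms into $U$ can be made strict.}
Put $L'=A'\otimes_RL$. This is a semifree $A'$-module, and an $S$-module
through the multiplication $S\to A'$. The natural map $L/IL\to L'$ is a
quasi-isomorphism. We claim that every morphism $L'\to U$ in $\Dcat(R)$
is represented by a module morphism.

Let $A'$ act on $S$-modules through the first factor. Since $A'$ is
finite dimensional, $U\cong\Hom_{A'}(S,A')[-\ell]$ as $S$-modules.
Therefore
\begin{equation}\label{eq:coinduced}
 \Hom_S(-,U)\cong\Hom_{A'}(-,A')[-\ell].
\end{equation}
Take a semifree resolution $Q\to L'$ over $R$. The induced map
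$S\otimes_RQ\to L'$ is a quasi-isomorphism. Its source is semifree over
$A'$, because $S$ is, so the map is a homotopy equivalence of
$A'$-modules. By \eqref{eq:coinduced},
\[
 \Hom_S(L',U)\longrightarrow\Hom_S(S\otimes_RQ,U)=\Hom_R(Q,U)
\]
is a quasi-isomorphism. This proves the claim.

\emph{3. The homotopy.}
Since $\varepsilon(IL)\subset I^m$, the map $\varepsilon\colon IL\to R$ is
zero in $\Dcat(R)$. So $u\varepsilon\colon L\to U$ factors in $\Dcat(R)$
through the projection $p\colon L\to L'$. By Step~2 and the semifreeness
of $L$, there are a module morphism $v\colon L'\to U$ and an $R$-linear
map $h\colon L\to U$ with
\[
 u\varepsilon-vp=dh+hd.
\]
Now $p(IL)=0$ and $h(IL)\subset IU$, so $u\varepsilon\colon IL\to IU$ is
nullhomotopic. By Step~1, $\varepsilon\colon IL\to I$ is zero in
$\Dcat(R)$. Apply Lemma~\ref{lem:factor}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pd}]
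Take $f$ to be the diagonal and let $n=\MTC(X)$. By \eqref{eq:easy} and
Lemma~\ref{lem:zero}, it suffices to show that $\TC_0^M(X)\le n$ when
$1\le n<\infty$. Theorem~\ref{thm:quoted}(i) and
Proposition~\ref{prop:duality} give $o_{n+1}=0$, and
Corollary~\ref{cor:criterion} gives the inequality.
\end{proof}

\begin{remark}[Higher diagonals]
The three invariants also agree for the diagonal $X\to X^k$ of a
Poincar\'e duality space, as shown in \cite{Parent}. To recover this, use
\cite[Theorem~1.1]{LS} to choose a quasi-isomorphism $A\to A'$ to a
finite-dimensional CDGA with $A'\cong\omega$ as modules. In the proof of
Proposition~\ref{prop:duality}, take $R=A^{\otimes k}$ and
$U=S=(A')^{\otimes k}$, and replace $IU$ by the kernel of $S\to A'$. In
place of \eqref{eq:coinduced}, use
$\Hom_S(-,S)\cong\Hom_\Q(-,\Q)[-k\ell]$.
\end{remark}

\begin{remark}[Finiteness hypotheses]
The paper \cite{CV} is written for CW complexes of finite type, while
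\cite[Section~5]{CGV} assumes only finite rational type. The latter is
enough for both parts of Theorem~\ref{thm:quoted}. We have seen this for
(ii). For (i), the model of $p_{m-1}$ in \cite{CGV} is
$\mathcal G\simeq R\Lt_{R^{\otimes m}}(R^{\otimes m}/I^{\otimes m})$, for
any $m\ge1$. A module retraction of $R\to\mathcal G$ thus makes the
$m$-fold multiplication $I\Lt_R\cdots\Lt_RI\to R$ zero. Since
$IL=I\Lt_RI^{m-1}$, Lemma~\ref{lem:factor} and induction show that
$I^m\to R$ factors through this multiplication.
\end{remark}

\section{The zeros of a derivation}\label{sec:zeros}

It remains to prove Proposition~\ref{prop:cylinder} and
Theorem~\ref{thm:conversion}. An \emph{$R$-derivation} from $E$ to an
$E$-module will mean a cochain map $\delta$ of degree zero with
$\delta(R)=0$ and $\delta(xy)=\delta(x)y+x\delta(y)$. Such a map is
$R$-linear. In particular, an $R$-derivation $E\to E$ acts on the fibre
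$\Q\otimes_RE=\Lambda Z$.

\begin{lemma}\label{lem:zeros}
Let $\xi\colon E\to E$ be an $R$-derivation that induces the identity on
$H^{>0}(\Lambda Z)$. Then $E=R\oplus(\xi E)$, where $(\xi E)$ is the
differential ideal generated by the image of $\xi$.
\end{lemma}

\begin{proof}
Call an operator $t$ \emph{positive} if each vector is killed by a
product of operators $t-j$, with $j$ a positive integer. A positive
operator is invertible. Positivity passes to invariant subspaces,
quotients, direct sums and extensions. It also passes to tensor products,
with the action $t\otimes1+1\otimes t$, since generalized eigenvalues add.

Let $\xi_1$ be the operator induced by $\xi$ on the indecomposables $Z$ of
$\Lambda Z$. We show by induction on $k$ that it is positive on $Z^k$.
The subalgebra $\Lambda Z^{<k}$ of the fibre is stable under $d$ by
\eqref{eq:Z}, and under $\xi$ for degree reasons. By the induction
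hypothesis and the word-length filtration, $\xi$ is positive on each of
its components of positive degree. The quotient complex
$\Lambda Z/\Lambda Z^{<k}$ begins with $Z^k$ in degree $k$, and $d$
vanishes there by \eqref{eq:Z}. We obtain an exact sequence
\[
 H^k(\Lambda Z)\longrightarrow Z^k\longrightarrow H^{k+1}(\Lambda Z^{<k})
\]
on which $\xi$ acts. The action is positive on both ends, hence in the
middle.

Thus $\xi_1$ is invertible. For $z\in Z^k$ we have
$\xi z\in\xi_1z+R\otimes\Lambda Z^{<k}$. By induction on $k$, the
endomorphism of the graded $R$-algebra $E$ defined by $z\mapsto\xi z$ is
an automorphism. It carries the decomposition $E=R\oplus(Z)$ to
$E=R\oplus(\xi Z)$. Finally, $(\xi Z)=(\xi E)$ by the Leibniz rule, and
this ideal is stable under $d$ because $d\xi=\xi d$.
\end{proof}

We will move derivations between models by the usual lifting argument.

\begin{lemma}\label{lem:lift}
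Let $q\colon M'\to M$ be a surjective quasi-isomorphism of $E$-modules.
Every $R$-derivation $\delta\colon E\to M$ lifts to an $R$-derivation
$\delta'\colon E\to M'$.
\end{lemma}

\begin{proof}
We define $\delta'$ on a basis of $Z$, in order of degree, and extend by
the Leibniz rule. When $z$ is reached, $\delta'(dz)$ is already defined by
\eqref{eq:Z}, and is a cocycle. Choose $y$ with $qy=\delta z$. Then
$\delta'(dz)-dy$ is a cocycle in the acyclic complex $\ker q$, so it
equals $dy'$ with $qy'=0$. Put $\delta'z=y+y'$.
\end{proof}

\section{The truncated cylinder}\label{sec:cylinder}

We use Sullivan's cylinder on $R$ relative to $A$, and let its
automorphism act on the generators $Z$ as well.

\begin{proof}[Proof of Proposition~\ref{prop:cylinder}]
\emph{1. The automorphism.}
Let $\bar W$ be a copy of $W$ with $|\bar w|=|w|-1$. Tensoring with the
contractible CDGA $\Lambda(\bar W\oplus d\bar W)$ gives CDGAs
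\[
 P=R\otimes\Lambda(\bar W\oplus d\bar W)\ \subset\
 \widehat E=E\otimes\Lambda(\bar W\oplus d\bar W).
\]
Let $s$ be the derivation of degree $-1$ of the graded algebra
$\widehat E$ that sends $w$ to $\bar w$ and vanishes on $A$, $Z$, $\bar W$
and $d\bar W$. Then $\theta=ds+sd$ is a derivation of degree zero. It
commutes with $d$, preserves $P$, and vanishes on $A$, $\bar W$ and
$d\bar W$.

Let $P_{<k}$ be the subalgebra generated by $A$ and the elements
$w,\bar w,d\bar w$ with $|w|<k$. It is stable under $d$ and $s$. By
\eqref{eq:W} and \eqref{eq:Z},
\[
 \theta w\in d\bar w+P_{<k}\quad(w\in W^k),\qquad
 \theta z=s\,dz\in P\otimes\Lambda Z^{<k}\quad(z\in Z^k).
\]
The elements killed by a power of $\theta$ form a subalgebra. By
induction on degree it contains $W$, and then $Z$. So $\theta$ is locally
nilpotent, and $e^\theta$ is a CDGA automorphism of $\widehat E$.

For $w\in W^k$ we have $e^\theta w\in w+d\bar w+P_{<k}$. We may therefore
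replace the free generators $d\bar w$ of $P$ by the elements $e^\theta w$.
This gives a decomposition of graded algebras
\begin{equation}\label{eq:two-ends}
 P=e^\theta(R)\otimes\Lambda W\otimes\Lambda\bar W.
\end{equation}

\emph{2. The truncation.}
Define
\[
 C=B\otimes\Lambda(\bar W\oplus d\bar W)=P/(W)^m,\qquad
 J=(I/I^m)\otimes\Lambda(\bar W\oplus d\bar W),\qquad
 \gamma=(\zeta\otimes\id)\,e^\theta|_E.
\]
Let $\mu\colon C\to B$ send $\bar W$ and $d\bar W$ to zero. The image of
$\theta$ lies in the ideal $(\bar W,d\bar W)$, so $\mu\gamma=\zeta$.
Property~(a) holds by construction, since
$C/J=A\otimes\Lambda(\bar W\oplus d\bar W)$. By \eqref{eq:two-ends}, the
graded $R$-module $C/J^j$ is free on $\Lambda^{<j}W\otimes\Lambda\bar W$,
where $\Lambda^{<j}W$ is spanned by the words of length less than $j$.
Lemma~\ref{lem:free} gives~(b).

\emph{3. The image of $N$.}
Let $\mathfrak a$ be the ideal of $P$ generated by $W$ and $e^\theta W$.
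Modulo $\mathfrak a$, the algebra maps $e^\theta$ and $\id$ agree on $A$,
$W$, $\bar W$ and $d\bar W$. Hence $(e^\theta-\id)P\subset\mathfrak a$.
The series
\[
 \theta=\sum_{i\ge1}\frac{(-1)^{i+1}}{i}(e^\theta-\id)^i
\]
is finite on each element, so $\theta P\subset\mathfrak a$. In particular,
$\theta$ preserves $\mathfrak a^{m-1}$.

Consider the ideal
$\mathfrak b=\mathfrak a^{m-1}\widehat E+Z\widehat E$, which contains
$N=I^m+(Z)$. Since $s(I^m)\subset I^{m-1}P$ and $sZ=0$, it also contains
$s(N)$. Now $dZ\subset N$, so $\theta Z=s\,dZ\subset\mathfrak b$. Thus
$\theta$ preserves $\mathfrak b$, and $e^\theta N\subset\mathfrak b$. The
image of $\mathfrak b$ in $C$ is $(J+\gamma(I)C)^{m-1}$, which proves~(c).
\end{proof}

\section{Averaging with a module retraction}\label{sec:average}

\begin{proof}[Proof of Theorem~\ref{thm:conversion}]
Let $r\colon E\to R$ be a module retraction with $r(K)\subset I$. We use
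the objects of Proposition~\ref{prop:cylinder} and its properties
(a)--(c). Form the CDGA
\[
 T=(C\otimes_RE)\big/(J^{m-1}\otimes_RK).
\]
It receives two CDGA morphisms from $E$ that agree on $R$, namely
\[
 \alpha(e)=\gamma(e)\otimes1,\qquad\beta(e)=1\otimes e.
\]
We regard $T$ as an $E$-module through $\alpha$, and $B$ as an $E$-module
through $\zeta$.

\emph{1. An acyclic ideal.}
Let $N_T$ be the ideal of $T$ generated by $\beta(N)$. By~(b), we have
$C\cong C/J^{m-1}\oplus J^{m-1}$ as graded $R$-modules, with the first
summand free. As a graded module, $T$ is therefore the direct sum of
$(C/J^{m-1})\otimes_RE$ and $J^{m-1}\otimes_R(E/K)$. Since $N\subset K$,
the surjection $C\otimes_RN\to N_T$ induces an isomorphism of complexes
\[
 (C/J^{m-1})\otimes_RN\cong N_T.
\]
The first factor is semifree and $N$ is acyclic. Hence $N_T$ is acyclic.

\emph{2. The difference of $\alpha$ and $\beta$.}
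Let $\delta\colon E\to T/N_T$ be induced by $\alpha-\beta$. It vanishes on
$R$, and it agrees with $\alpha$ on $N$. Since $E=R+N$, property~(c) shows
that its values lie in the image of $(J+IC)^{m-1}$. As $m\ge2$,
\[
 (J+IC)^{2m-2}\subset J^m+IJ^{m-1}+I^mC.
\]
All three terms on the right map to zero in $T/N_T$: the first by~(a),
the second because $I\subset K$, and the third because $I^m\subset N$. So
$\delta(x)\delta(y)=0$ for all $x,y\in E$. Multiplicativity of $\alpha$
and $\beta$ gives
\[
 \delta(xy)=\delta(x)\alpha(y)+\alpha(x)\delta(y)-\delta(x)\delta(y).
\]
Thus $\delta$ is an $R$-derivation. By Step~1 and Lemma~\ref{lem:lift},
it lifts to an $R$-derivation $\delta'\colon E\to T$. We can write
\[
 \delta'=\alpha-\beta+\nu,
\]
where $\nu\colon E\to N_T$ is a morphism of $R$-modules.

\emph{3. The average.}
Define
\[
 \Theta\colon T\longrightarrow B,\qquad
 \Theta(c\otimes e)=\mu(c)\,\zeta(r(e)).
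\]
The formula is balanced over $R$, because $\mu\gamma=\zeta$ and $r$ is
$R$-linear. It vanishes on $J^{m-1}\otimes_RK$, because
$\mu(J^{m-1})\subset I^{m-1}/I^m$ and $r(K)\subset I$. It defines a
morphism of $E$-modules with $\Theta\alpha=\zeta$ and
$\Theta\beta=\zeta r$.

Hence $\Theta\delta'\colon E\to B$ is an $R$-derivation. By
Lemma~\ref{lem:lift} it lifts through $\zeta$ to an $R$-derivation
$\xi\colon E\to E$, which satisfies
\begin{equation}\label{eq:xi}
 \zeta\xi=\zeta(\id-r)+\Theta\nu.
\end{equation}

\emph{4. The retraction.}
The map $\Theta\nu$ factors through the acyclic module $N_T$, and $\zeta$
is a quasi-isomorphism. So $\xi=\id-r$ in $\Dcat(R)$. Since $E$ is
semifree, these two maps are $R$-linearly homotopic, and they induce the
same map on the cohomology of $\Q\otimes_RE=\Lambda Z$. On this fibre,
$r$ factors through $\Q$. Thus $\xi$ induces the identity on
$H^{>0}(\Lambda Z)$, and Lemma~\ref{lem:zeros} gives a CDGA retraction
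\[
 \rho\colon E\longrightarrow E/(\xi E)\cong R.
\]

It remains to check that $\rho$ is compatible. We have
$(\id-r)E=(\id-r)K\subset K$. Also $\Theta(N_T)\subset I/I^m$, because
$r(N)\subset I$. By \eqref{eq:xi}, $\xi E\subset\zeta^{-1}(I/I^m)=K$, and
so $\ker\rho\subset K$. For $e\in K$ it follows that
$\rho(e)=e-(e-\rho(e))$ lies in $K\cap R=I$.
\end{proof}

This completes the proofs of Theorems~\ref{thm:pd} and~\ref{thm:general}.

\end{document}
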